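\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\Eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\CalM}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dvint}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A short proof of the unique reconstruction of heat-reflection indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Sun proved that, in a phonon transport model for two adjacent solids, surface measurements determine the heat-reflection indices of the interface. We give a short proof of their theorem, based on the time that a characteristic needs to cross the injected pulse. The proof removes their integrability assumption on the group velocity, weakens their assumption on the thickness of the substrate, and bounds the scattered signal by $C\Eps\log(1/\Eps)$ for a pulse of width $\Eps$.
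\end{abstract}

\maketitle

\section{Introduction}

What does the surface of a layered solid reveal about an interface buried inside it? In the experiment of Hua, Chen, Ravichandran and Minnich~\cite{HCRM}, a metal film on a silicon substrate is heated, and the thermal response of the film is used to infer how the interface reflects phonons of each frequency. Li and Sun~\cite{LS} proved that this inference is possible in the linearized phonon transport model. They inject a pulse of width $\Eps$ in time, direction and frequency, and measure at the moment when its echo returns. As $\Eps\to0$, the measurement tends to a known multiple of the reflection coefficient.

The echo itself is explicit, so the work lies in showing that scattered phonons do not affect the limit. In~\cite{LS} this takes an $L^1$ estimate and a maximum principle for the coupled system, Riesz--Thorin interpolation in weighted spaces, a splitting of the scattered signal into seven terms, and a further decomposition in the substrate. We replace these steps with one observation. The unscattered phonons have density $O(1/\Eps)$ and occupy two strips of width $O(\Eps)$ in the $(t,x)$-plane. A characteristic with relative speed $z$ crosses such a strip in time $O(\Eps/z)$, and so collects $O(\min\{1/\Eps,1/z\})$ from it. The integral of this quantity over directions is $O(\log(1/\Eps))$, and later collisions cost only a constant factor. The scattered density is therefore $O(\log(1/\Eps))$ everywhere, including the surface, while the measurement lasts only for a time $2\Eps$.

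The problem is part of inverse kinetic theory, which is surveyed in~\cite{Bal}. For the phonon equation, numerical reconstructions have been studied in~\cite{GLN} for the interface coefficient and in~\cite{CGLW} for the relaxation time.

Like~\cite{LS}, we use the singular decomposition of Choulli and Stefanov~\cite{CS}. The source, the measurement and the computation of the echo (Proposition~\ref{prop:f0}) come from~\cite{LS}. The expansion in the number of collisions is classical~\cite[Chapter XXI]{DL}. The closest precedent for our bound on the remainder is due to Bal and Jollivet~\cite[Section 3]{BJ}. For angularly averaged data in a three-dimensional medium with one speed and no interface, they showed that single scattering has at most a logarithmic singularity at the ballistic time, and that multiple scattering is more regular. Our proof is self-contained and relies on no result of these works.

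Section~\ref{sec:setup} describes the model. Section~\ref{sec:apriori} proves the one a priori estimate that we need, and Section~\ref{sec:theory} carries out the reconstruction.

\section{Mathematical setup}\label{sec:setup}

We work with the model of~\cite{LS}. The phonon distributions $f$ in the metal $[0,1]$ and $g$ in the substrate $[1,L]$ depend on time $t\ge0$, position $x$, direction $\mu\in[-1,1]$ and frequency $\omega>0$. We regard $u=(f,g)$ as one function on $[0,L]$, with two one-sided values at $x=1$. In each layer,
\begin{equation}\label{eq:u}
\del_t u+\mu v_\omega\del_x u+\frac{u}{\tau(\omega)}=\frac{\xi(\omega)}{\tau(\omega)}\dvint{u},
\qquad
\dvint{u}=\int_0^\infty\!\!\int_{-1}^1\frac{u}{\tau(\omega)}\dd\mu\dd\omega .
\end{equation}
Here $\tau$ is the relaxation time, and the group velocity $v_\omega\geq0$ is positive almost everywhere. The function $\xi$ is the linearized Bose--Einstein profile. We use only that it is positive and integrable. The data are
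\begin{equation}\label{eq:data}
u|_{t=0}=0,\qquad f(t,0,\mu,\omega)=\phi(t,\mu,\omega)\quad\text{for }\mu>0 .
\end{equation}
The interface conditions are, for $\mu>0$,
\begin{equation}\label{eq:interface}
\begin{split}
f(t,1,-\mu,\omega)&=\eta_1(\omega)f(t,1,\mu,\omega)+\zeta_1(\omega)g(t,1,-\mu,\omega),\\
g(t,1,\mu,\omega)&=\eta_2(\omega)f(t,1,\mu,\omega)+\zeta_2(\omega)g(t,1,-\mu,\omega).
\end{split}
\end{equation}
The wall $x=L$ reflects diffusively: for $\mu>0$,
\begin{equation}\label{eq:wall}
g(t,L,-\mu,\omega)=\xi(\omega)b(t),\qquad
b(t)=\alpha_0\int_0^\infty\!\!\int_0^1\mu' v_{\omega'}\,g(t,L,\mu',\omega')\dd\mu'\dd\omega',
\end{equation}
where $\alpha_0^{-1}=\int_0^\infty\!\int_0^1\mu v_\omega\xi(\omega)\dd\mu\dd\omega$. The four indices take values in $[0,1]$ and are related by
\begin{equation}\label{eq:coeff}
\eta_1+\eta_2=1,\qquad \zeta_1+\zeta_2=1,\qquad \eta_1+\gamma_0\zeta_1=1,
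\end{equation}
with a given constant $\gamma_0>0$. In words, the result is the following. Its precise form is Theorem~\ref{thm:main}.

\begin{thm}[Main Theorem, Li--Sun~\cite{LS}]
The response at $x=0$ to concentrated pulses determines $(\eta_1,\eta_2,\zeta_1,\zeta_2)$ through an explicit formula.
\end{thm}

\section{A priori estimates}\label{sec:apriori}

Throughout this section $T>0$ is fixed, $v_\omega\le v_0<\infty$ and $\tau(\omega)\ge\tau_0>0$. We use the complete norms
\[
\norm{w}_t=\sup_{0\le s\le t}\ \sup_{0\le x\le L}\int_0^\infty\!\!\int_{-1}^1|w(s,x,\mu,\omega)|\dd\mu\dd\omega .
\]
The supremum includes $x=0$, so these norms control the measurement directly. Solutions are understood in the usual mild sense. They are Borel functions with $\norm{w}_T<\infty$ which, for almost every $(\mu,\omega)$, satisfy the initial and boundary conditions and the equation integrated along characteristics. Existence and uniqueness will come out of the estimate.

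Let $h(t,x)$ be a bounded Borel function on $[0,T]\times[0,L]$, extended by zero to $x\in\R$. We measure it by its integrals along lines:
\[
R_t(h)=\sup\left\{\int_{-1}^1\!\int_0^r\big|h\big(s,\,y-\mu v(r-s)\big)\big|\dd s\dd\mu\ :\ 0\le r\le t,\ y\in\R,\ 0\le v\le v_0\right\}.
\]

\begin{prop}\label{prop:apriori}
The equation
\begin{equation}\label{eq:w}
\del_t w+\mu v_\omega\del_x w+\frac{w}{\tau}=\frac{\xi}{\tau}\big(h+\dvint{w}\big),
\end{equation}
with conditions \eqref{eq:data}--\eqref{eq:wall} and $\phi=0$, has a unique solution on $[0,T]$. It satisfies $\norm{w}_T\le CR_T(h)$, where $C$ depends only on $T,L,v_0,\tau_0,\alpha_0$ and $\norm{\xi}_{L^1}$.
\end{prop}

\begin{proof}
We first solve the problem with $\dvint{w}$ omitted. Write the incoming value at the wall as $\xi(\omega)b(t)$. Let $B(t)=\sup_{0\le s\le t}|b(s)|$, with $B(t)=0$ for $t<0$.

Follow the characteristic $X(s)=x-\mu v_\omega(t-s)$ backwards from $(t,x)$. If it meets the interface, then \eqref{eq:interface} splits it into its continuation $X(s)$ and its mirror image $2-X(s)$. Both branches move away from the interface, so neither splits again. Each branch ends at time $0$ or at $x=0$, where $w$ vanishes, or else at the wall. At most one ends at the wall. Duhamel's formula thus expresses $w$ in terms of $h$ and $b$. Since the indices and the damping factors are at most $1$,
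\begin{equation}\label{eq:ray}
|w(t,x,\mu,\omega)|\le\frac{\xi(\omega)}{\tau_0}\int_0^t\Big(|h(s,X(s))|+|h(s,2-X(s))|\Big)\dd s+\xi(\omega)B(t).
\end{equation}
The mirror image is the line through $(t,2-x)$ with direction $-\mu$. Hence the integral in $(\mu,\omega)$ of the first term on the right is at most $2\tau_0^{-1}\norm{\xi}_{L^1}R_t(h)$.

If $x=L$ and $\mu>0$, a branch that ends at the wall has covered the distance $2(L-1)$. This takes time at least $\delta=2(L-1)/v_0$, so here \eqref{eq:ray} holds with $B(t-\delta)$ in place of $B(t)$. For the same reason, \eqref{eq:wall} gives $b(t)$ in terms of $h$ and the values of $b$ up to time $t-\delta$. This determines $b$, and with it $w$, in finitely many steps. By the choice of $\alpha_0$ and the monotonicity of $R_t$ and $B$ in $t$,
\[
B(t)\le CR_t(h)+B(t-\delta),\qquad\text{and hence}\qquad B(t)\le C(1+T/\delta)R_t(h).
\]
Call this solution $Sh$. Integrating \eqref{eq:ray} in $(\mu,\omega)$, we obtain
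\begin{equation}\label{eq:S}
\norm{Sh}_t\le CR_t(h),\qquad 0\le t\le T.
\end{equation}

The full problem reads $w=Sh+Kw$, where $Kw=S\dvint{w}$. Since $|\dvint{w}(s,x)|\le\norm{w}_s/\tau_0$, estimate \eqref{eq:S} gives
\[
\norm{Kw}_t\le C\int_0^t\norm{w}_s\dd s,\qquad\text{and so}\qquad \norm{K^nw}_T\le\frac{(CT)^n}{n!}\norm{w}_T .
\]
Therefore $w=\sum_{n\ge0}K^nSh$ is the unique solution, and $\norm{w}_T\le e^{CT}\norm{Sh}_T\le Ce^{CT}R_T(h)$.
\end{proof}

\section{Reconstruction theory}\label{sec:theory}

We now state the reconstruction formula, and then treat the echo and the remainder in turn.

\subsection{Reconstruction strategy and results}

Fix $\mu_0\in(0,1)$ and $\omega_0>0$ with $v_{\omega_0}>0$. The speed of the pulse and its return time are
\[
c_0=\mu_0v_{\omega_0},\qquad t_1=2/c_0 .
\]
Let $\phi_0$ be a bounded Borel function, positive on $(0,1)$ and zero elsewhere. Let $\psi_0$ be a continuous function, positive on $(-1,1)$ and zero elsewhere. Both have integral $1$. The source and the measurement are
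\begin{align}
\phi(t,\mu,\omega)&=\frac1{\Eps^3}\,\phi_0\Big(\frac t\Eps\Big)\phi_0\Big(\frac{\mu-\mu_0}\Eps\Big)\phi_0\Big(\frac{\omega-\omega_0}\Eps\Big),\label{eq:phi}\\
\CalM(f)&=\int_0^\infty\psi_0\Big(\frac{t-t_1}\Eps\Big)\int_0^\infty\!\!\int_{-1}^0f(t,0,\mu,\omega)\dd\mu\dd\omega\dd t .\label{eq:M}
\end{align}
We assume the following.
\begin{itemize}
\item[(H1)] $v_0=\sup_\omega v_\omega$ is finite, and $v_\omega$ has a derivative $v'(\omega_0)$ at $\omega_0$.
\item[(H2)] $\tau(\omega)\ge\tau_0>0$.
\item[(H3)] $L>2$, that is, the substrate is thicker than the metal.
\end{itemize}

\begin{thm}\label{thm:main}
Assume (H1)--(H3), and let $\eta_1$ and $\tau$ be continuous at $\omega_0$. Let $(f,g)$ be the solution of \eqref{eq:u}--\eqref{eq:wall} with the source \eqref{eq:phi}. Then
\[
\lim_{\Eps\to0}\CalM(f)=\eta_1(\omega_0)\,C_{\phi_0,\psi_0},
\]
where
\begin{equation}\label{eq:C}
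C_{\phi_0,\psi_0}=e^{-t_1/\tau(\omega_0)}\int_{(0,1)^3}\psi_0\Big(t-\frac{2}{c_0^2}\big(v_{\omega_0}\mu+\mu_0v'(\omega_0)\omega\big)\Big)\phi_0(t)\phi_0(\mu)\phi_0(\omega)\dd t\dd\mu\dd\omega>0 .
\end{equation}
Thus $\eta_1(\omega_0)=C_{\phi_0,\psi_0}^{-1}\lim_{\Eps\to0}\CalM(f)$, and \eqref{eq:coeff} gives the other three indices at $\omega_0$.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 4.1]{LS}, whose assumptions (A1) and (A3) give (H1) and (H2). Its assumption (A4), $L\ge v_0/c_0+v_0/2+1$, implies (H3) because $c_0\le v_0$. Its assumption (A2), that $\xi\tau^{-1}v_\omega^{-1/p_0}$ is integrable for some $p_0\in(1,3/2)$, is not needed. Continuity of $\eta_1$ and $\tau$ is not listed there, but is invoked in the proof of \cite[Proposition 4.2]{LS}. Some such condition is necessary for a statement about one frequency; see also Remark~\ref{rmk:ae}.

We have corrected two misprints in the arXiv version of~\cite{LS}. The bound $\phi_0<1$, which conflicts with $\int\phi_0=1$, is replaced by boundedness. Also, the sign in front of $2/c_0^2$ in \eqref{eq:C} is printed there as a plus. It is a minus because faster phonons return earlier; see \eqref{eq:delay}.
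\end{rmk}

By (H3) we can fix $T$ with $2<c_0T<L$. At time $T$ the echo has returned, but the transmitted pulse has not reached the wall. From now on $0\le t\le T$, $\Eps$ is sufficiently small, and all constants are independent of $\Eps$.

After travelling a distance $y\ge0$ without collisions, the pulse is
\[
\Phi(t,y,\mu,\omega)=e^{-y/(c\tau(\omega))}\,\phi\Big(t-\frac yc,\mu,\omega\Big),\qquad c=\mu v_\omega>0 .
\]
We set $\Phi=0$ when $c\le0$. Wherever $\Phi\ne0$ we have $|y-ct|\le v_0\Eps$ and, by (H1), $|c-c_0|\le C\Eps$. Hence there is a constant $a$ such that $\Phi$ vanishes for $|y-c_0t|>a\Eps$, and \eqref{eq:phi} gives
\begin{equation}\label{eq:strip}
\int_0^\infty\!\!\int_{-1}^1\Phi(t,y,\mu,\omega)\dd\mu\dd\omega\le\frac{\sup\phi_0}{\Eps}\,\One_{|y-c_0t|\le a\Eps}.
\end{equation}
Define the unscattered part $u_0=(f_0,g_0)$ by
\begin{equation}\label{eq:u0}
f_0=\Phi(t,x,\mu,\omega)+\eta_1(\omega)\Phi(t,2-x,-\mu,\omega),\qquad g_0=\eta_2(\omega)\Phi(t,x,\mu,\omega).
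\end{equation}
It satisfies $\del_tu_0+\mu v_\omega\del_xu_0+u_0/\tau=0$, together with \eqref{eq:data} and \eqref{eq:interface}. It also satisfies \eqref{eq:wall}, because $g_0$ vanishes at $x=L$ once $a\Eps<L-c_0T$. Therefore $u=u_0+u_1$ solves \eqref{eq:u}--\eqref{eq:wall} if and only if $u_1=(f_1,g_1)$ solves the problem of Proposition~\ref{prop:apriori} with $h=\dvint{u_0}$. In particular, $u$ exists and is unique on $[0,T]$. It remains to find the limits of $\CalM(f_0)$ and $\CalM(f_1)$.

\begin{prop}\label{prop:f0}
Under the assumptions of Theorem~\ref{thm:main}, $\CalM(f_0)\to\eta_1(\omega_0)C_{\phi_0,\psi_0}$, and $C_{\phi_0,\psi_0}>0$.
\end{prop}

\begin{proof}
For $\mu>0$ we have $f_0(t,0,-\mu,\omega)=\eta_1(\omega)\Phi(t,2,\mu,\omega)$. Substitute $\mu=\mu_0+\Eps\tilde\mu$, $\omega=\omega_0+\Eps\tilde\omega$ and $t=2/c+\Eps\tilde t$, where $c=\mu v_\omega$. Then
\[
\CalM(f_0)=\int_{(0,1)^3}\eta_1(\omega)\,e^{-2/(c\tau(\omega))}\,\psi_0\Big(\tilde t+\frac{2/c-2/c_0}{\Eps}\Big)\phi_0(\tilde t)\phi_0(\tilde\mu)\phi_0(\tilde\omega)\dd\tilde t\dd\tilde\mu\dd\tilde\omega .
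\]
The integrand is uniformly bounded, and
\begin{equation}\label{eq:delay}
\frac{2/c-2/c_0}{\Eps}=-\frac{2}{cc_0}\cdot\frac{c-c_0}{\Eps}\longrightarrow-\frac2{c_0^2}\big(v_{\omega_0}\tilde\mu+\mu_0v'(\omega_0)\tilde\omega\big).
\end{equation}
Dominated convergence gives the limit. The integrand in \eqref{eq:C} is nonnegative, and it is positive at all points of $(0,1)^3$ near the origin. Hence $C_{\phi_0,\psi_0}>0$.
\end{proof}

\begin{prop}\label{prop:f1}
Under (H1)--(H3), $|\CalM(f_1)|\le C\Eps\log(1/\Eps)$.
\end{prop}

\begin{proof}
By \eqref{eq:strip}, \eqref{eq:u0} and (H2),
\[
0\le\dvint{u_0}(s,x)\le\frac C\Eps\Big(\One_{|x-c_0s|\le a\Eps}+\One_{|2-x-c_0s|\le a\Eps}\Big).
\]
These two strips move with velocities $\pm c_0$. Fix $v\in[0,v_0]$ and let $\mu_*=c_0/\max\{v,c_0\}\in(0,1]$. Relative to either strip, a line with velocity $\mu v$ has speed at least
\[
\big||\mu|v-c_0\big|\ge c_0\big||\mu|-\mu_*\big| .
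\]
Indeed, the left side equals $v\,\big||\mu|-\mu_*\big|$ if $v\ge c_0$, and is at least $c_0(1-|\mu|)$ if $v<c_0$. During $[0,T]$ the line therefore stays in each strip for a time at most $\min\big\{T,\ 2a\Eps/\big(c_0\big||\mu|-\mu_*\big|\big)\big\}$. Integrating in $\mu$, and using $z=\big||\mu|-\mu_*\big|$ as the variable on each of at most four intervals, we get
\[
R_T\big(\dvint{u_0}\big)\le C\int_0^1\min\Big\{\frac1\Eps,\frac1z\Big\}\dd z=C\Big(1+\log\frac1\Eps\Big).
\]
Proposition~\ref{prop:apriori} now gives $\norm{u_1}_T\le C\log(1/\Eps)$. Since $t_1+\Eps\le T$,
\[
|\CalM(f_1)|\le\norm{u_1}_T\int_\R\psi_0\Big(\frac{t-t_1}\Eps\Big)\dd t=\Eps\norm{u_1}_T\le C\Eps\log\frac1\Eps .\qedhere
\]
\end{proof}

Since $\CalM(f)=\CalM(f_0)+\CalM(f_1)$, Propositions~\ref{prop:f0} and~\ref{prop:f1} prove Theorem~\ref{thm:main}.

\begin{rmk}\label{rmk:ae}
Continuity of $\eta_1$ and $\tau$ was used only in Proposition~\ref{prop:f0}, where convergence in measure of the bounded integrand is enough. The theorem therefore holds whenever $\omega_0$ is a Lebesgue point of $\eta_1$ and $1/\tau$. For merely measurable $\eta_1$ and $\tau$, almost every frequency is such a point.
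\end{rmk}

\section{Conclusion}

We have derived the reconstruction formula of~\cite{LS} from one estimate along characteristics and the time needed to cross a strip. The scattered signal is $O(\Eps\log(1/\Eps))$, which improves the bound $O(\Eps^{3/p_0-2})$, $1<p_0<3/2$, of~\cite{LS}. Slow phonons need no separate assumption, because the pulse passes them quickly. Finally, the condition $L>2$ does not involve $\mu_0$ or $\omega_0$, so a single sample serves for all frequencies.

\begin{thebibliography}{9}

\bibitem{Bal}
G.~Bal, \emph{Inverse transport theory and applications}, Inverse Problems \textbf{25} (2009), 053001.

\bibitem{BJ}
G.~Bal and A.~Jollivet, \emph{Time-dependent angularly averaged inverse transport (extended version)}, arXiv:0902.3432 (2009).

\bibitem{CGLW}
P.~Chen, I.~M. Gamba, Q.~Li and L.~Wang, \emph{Reconstruction of heat relaxation index in phonon transport equation}, arXiv:2502.19533 (2025).

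\bibitem{CS}
M.~Choulli and P.~Stefanov, \emph{Inverse scattering and inverse boundary value problems for the linear Boltzmann equation}, Comm. Partial Differential Equations \textbf{21} (1996), 763--785.

\bibitem{DL}
R.~Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~6, Springer, 1993.

\bibitem{GLN}
I.~M. Gamba, Q.~Li and A.~Nair, \emph{Reconstructing the thermal phonon transmission coefficient at solid interfaces in the phonon transport equation}, SIAM J. Appl. Math. \textbf{82} (2022).

\bibitem{HCRM}
C.~Hua, X.~Chen, N.~K. Ravichandran and A.~J. Minnich, \emph{Experimental metrology to obtain thermal phonon transmission coefficients at solid interfaces}, Phys. Rev. B \textbf{95} (2017), 205423.

\bibitem{LS}
Q.~Li and W.~Sun, \emph{Unique reconstruction of the heat-reflection indices at solid interfaces}, arXiv preprint, August 2021.

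\end{thebibliography}

\end{document}
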